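\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\kw[1]{\mathtt{#1}}
\newcommand\eqdef{\mathrel{\buildrel \text{def}\over=}}
\newcommand\unitT{\kw{unit}}
\newcommand\voidT{\kw{void}}
\newcommand\intT{\kw{int}}
\newcommand\realT{\kw{real}}
\newcommand\sample{\kw{sample}}
\newcommand\score{\kw{score}\,}
\newcommand\ret{\kw{ret}\,}
\newcommand\rec{\kw{rec}\,}
\newcommand\casekw{\kw{case}\,}
\newcommand\bind[2]{\kw{do}\,x \leftarrow #1;\, #2}
\newcommand\Eval[1]{\llbracket #1 \rrbracket}
\newcommand\nat{\mathbb{N}}
\newcommand\real{\mathbb{R}}
\newcommand\creal{\overline{\real}_+}
\newcommand\IR{\mathbf{I}\real}
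\newcommand\Val{\mathbf{V}}
\newcommand\Lform{\mathcal{L}}
\newcommand\Next{\mathit{Next}}
\newcommand\rover[1]{\overline{\overline{#1}}}
\newcommand\hole{[\,]}
\newcommand\rel{\mathrel{\lhd}}
\newcommand\can{\mathrel{\lhd^0}}
\newcommand\contr{\rightsquigarrow}

\begin{document}

\title{A Short Proof of Adequacy for a Domain-Theoretic Semantics of
  Statistical Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Goubault-Larrecq, Jia and Th\'eron interpret ISPCF, a higher-order
  language with exact reals, recursion, continuous distributions and
  scoring, in dcpos, and they prove that interpretation adequate.  We
  give a simpler proof, under the same hypotheses.  We relate a term
  to a semantic element when the pair satisfies a family of numerical
  inequalities, and we do so at every type, including the
  deterministic ones.  The closure properties of this relation need no
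  induction on types.  The proof never examines a reduction sequence,
  and it does not need a classification of normal forms.  Adequacy for
  the precise and the sampling-based operational semantics follows.
\end{abstract}

\section{Introduction}

Our aim is to prove, with as little machinery as we can, that the dcpo
semantics of the statistical programming language ISPCF agrees with
its operational semantics.

A statistical program draws random real numbers and reweights its own
execution, and so describes a measure that may be unbounded.
V\'ak\'ar, Kammar and Staton \cite{VKS} gave an adequate semantics for
higher-order recursive programs of this kind, using quasi-Borel
predomains.  Goubault-Larrecq, Jia and Th\'eron \cite{GJT} then showed
that dcpos suffice, once real numbers are interpreted in the interval
domain and distributions as minimal valuations.  The theorem that
justifies their model is \emph{adequacy}.  For a closed program $M$
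that returns first-order data, and an open set $U$ of observable
results,
\[
  \Eval M (U) = \Next^* (M) (\rover U).
\]
The right-hand side is the total weight of the executions of $M$ that
stop with a result in $U$.

The hard inequality is $\leq$.  It is proved in
\cite[Section~10]{GJT} with a logical relation that has clauses of
different kinds.  At distribution types, it compares weights in all
suitable contexts.  At basic, product and sum types, it asks for the
\emph{existence} of a reduction sequence that ends in a suitable
value.  The existential clauses are the expensive ones.  For the
relation to be closed under directed suprema, the witnesses must
agree, and this leads to a study of maximal reduction sequences and of
the terms at which they stop.  Each closure property must then be
checked by its own induction on types.

\paragraph{Contributions.}

We show that the existential clauses can be dropped.  Let $W(M)$ be
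the right-hand side above.  At every type, we relate a term $M$ to an
element $a$ when
\[
  k(a) \leq W(E[M]) \qquad\text{for every test } (E,k),
\]
where $E$ is an evaluation context and $k$ is a strict continuous map
to $[0,+\infty]$.  Such a condition is visibly closed under directed
suprema in $a$, and under undoing a contraction of $M$.  Compared with
\cite{GJT}, this removes:
\begin{itemize}
\item the classifications of normal forms and of weak normal forms;
\item the lemmas on deterministic reduction sequences, and indeed
  every use of many-step reduction;
\item the two inductions on types that establish Scott-closedness of
  the relation and its invariance under reduction.
\end{itemize}
In addition, one observation (Lemma~\ref{lemma:closure}, item~4) deals
with all six ways of consuming a term: application, projection, case
analysis, sequencing, scoring, and calling a primitive.

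The proof is still a logical relations argument, and defining a
relation by tests is the well-known technique of biorthogonality
\cite{Girard,PS,Pitts}.  Our contribution is to use it, with numerical
tests, in place of the whole operational analysis.  The proof of the
hard inequality is Section~\ref{sec:adequacy}.  We assume no result of
\cite{GJT}, and no normalization or generic adequacy theorem.

\paragraph{Outline.}

Section~\ref{sec:prelim} fixes notation.  Section~\ref{sec:minimal}
proves the facts on minimal valuations that underlie the model.
Sections~\ref{sec:calculus} and~\ref{sec:denot} recall ISPCF and its
denotational semantics.  Section~\ref{sec:opsem} recalls the
operational semantics and proves soundness and adequacy.
Sections~\ref{sec:precise} and~\ref{sec:sampling} transfer the result
to the two other operational semantics of \cite{GJT}.  Earlier work is
discussed in Section~\ref{sec:related}, and Section~\ref{sec:conc}
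concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Domain theory}

See \cite{AJ} for background.  Dcpos carry their Scott topology, and
so does $\creal \eqdef [0,+\infty]$, where $0 \cdot (+\infty) = 0$.  A
map between pointed dcpos is \emph{strict} if it preserves the least
element $\bot$.  We write $X_\bot$ for the lift of $X$, $[X \to Y]$
for the dcpo of continuous maps, $\Lform X$ for the dcpo of continuous
maps from a space $X$ to $\creal$, and $\chi_U$ for the characteristic
map of $U$.

The non-empty compact intervals of $\real$, under reverse inclusion,
form a continuous dcpo $\IR$.  The Scott topology of $\IR^n$ is
therefore the product topology.  The map $i \colon r \mapsto [r,r]$ is
continuous from $\real$ to $\IR$, and to $\IR_\bot$.

\subsection{Continuous valuations}

A \emph{continuous valuation} on a space $X$ is a Scott-continuous map
$\nu$ from the open sets of $X$ to $\creal$ such that
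$\nu(\emptyset)=0$ and
$\nu(U)+\nu(V) = \nu(U \cup V)+\nu(U \cap V)$.  These form a dcpo
$\Val X$, with pointwise order and directed suprema.  The Dirac
valuation at $x$ is $\delta_x$.  For $h \in \Lform X$, put
$\int h\,d\nu \eqdef \int_0^{+\infty} \nu\{x \mid h(x) > t\}\,dt$.
Then $\int \chi_U\,d\nu = \nu(U)$ and $\int h\,d\delta_x = h(x)$.  We
use the classical theorem that $\int h\,d\nu$ is linear (for
non-negative scalars) and Scott-continuous in each of $h$ and $\nu$;
see \cite[Satz~4.4]{Tix} and \cite{Jones,GJ}.

Let $X$ be a dcpo and $g \colon X \to \Val Y$ be continuous.  By that
theorem, $g^\dagger(\nu)(V) \eqdef \int g(x)(V)\,d\nu(x)$ defines a
continuous valuation $g^\dagger(\nu)$, which depends continuously on
$g$ and $\nu$.  We have $g^\dagger(\delta_x) = g(x)$, and
\begin{equation}
  \label{eq:dagger}
  \int h\,dg^\dagger(\nu) = \int \Big(\int h\,dg(x)\Big)\,d\nu(x),
\end{equation}
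since both sides are linear and Scott-continuous in $h$ and agree on
characteristic maps.  This makes $\Val$ a monad on dcpos \cite{Jones}.

Since $\real$ is second-countable, every Borel measure $\mu$ on
$\real$ restricts to a continuous valuation, and the integral above is
then Lebesgue's.  The image valuation $i[\mu]$ on $\IR_\bot$ is given
by $i[\mu](U) \eqdef \mu(i^{-1}(U))$.  It satisfies
$\int h\,d\,i[\mu] = \int h(i(r))\,d\mu(r)$.

\section{Minimal valuations}
\label{sec:minimal}

A valuation is \emph{simple} if it is a finite sum
$\sum_j t_j \delta_{x_j}$ with $0 \leq t_j < +\infty$.  Let $\Val_m X$
be the least subset of $\Val X$ that contains the simple valuations
and is closed under directed suprema.  Its elements are the
\emph{minimal} valuations.  The next proposition says that $\Val_m$ is
a commutative monad on dcpos, and that it accommodates every measure
on $\real$.  All three items are from \cite{GJT}, as are the arguments
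for the first two.  Item~2 will not be needed later.

\begin{proposition}
  \label{prop:min}
  Let $X$ and $Y$ be dcpos.
  \begin{enumerate}
  \item If $g \colon X \to \Val_m Y$ is continuous, then $g^\dagger$
    maps $\Val_m X$ into $\Val_m Y$.
  \item If $\nu \in \Val_m X$, $\xi \in \Val Y$, and
    $h \colon X \times Y \to \creal$ is Scott-continuous, then
    $\iint h\,d\xi\,d\nu = \iint h\,d\nu\,d\xi$.
  \item For every Borel measure $\mu$ on $\real$, $i[\mu]$ is in
    $\Val_m (\IR_\bot)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  1. The inverse image of $\Val_m Y$ under a Scott-continuous map is
  closed under directed suprema.  So if such a map sends simple
  valuations to minimal ones, it sends minimal valuations to minimal
  ones.  Apply this to $\nu \mapsto t\nu$, then to
  $\nu \mapsto \nu+\xi$ for simple $\xi$, then to the same map for
  minimal $\xi$, and finally to $g^\dagger$, which sends
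  $\sum_j t_j\delta_{x_j}$ to $\sum_j t_j g(x_j)$.

  2. Both sides are Scott-continuous in $\nu$, and they agree for
  simple $\nu$.

  3. Let $q_n(r) \eqdef [j2^{-n},(j+1)2^{-n}]$ with
  $j = \lfloor 2^n r \rfloor$ if $-n \leq r < n$, and
  $q_n(r) \eqdef \bot$ otherwise.  The sequence $q_n(r)$ increases to
  $i(r)$.  For $U$ open, the Borel sets $q_n^{-1}(U)$ therefore
  increase to $i^{-1}(U)$.  So the finite sums
  $\sum_{\mathbf a} \mu(q_n^{-1}\{\mathbf a\})\,\delta_{\mathbf a}$
  increase to $i[\mu]$.  Each of them is minimal, as one sees by
  truncating its coefficients at $1, 2, \ldots$
\end{proof}

\section{The ISPCF Calculus}
\label{sec:calculus}

The types and terms of ISPCF are as follows, with $j \in \{1,2\}$:
\begin{align*}
  \sigma,\tau ::={}& \unitT \mid \voidT \mid \intT \mid \realT
     \mid \sigma+\tau \mid \sigma\times\tau \mid \sigma\to\tau \mid D\tau\\
  M,N ::={}& x \mid c \mid \underline f \mid \lambda x.M \mid MN \mid \rec M
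     \mid \langle M,N\rangle \mid \pi_j M \mid \iota_j M \\
   &\mid \casekw M\,N_1\,N_2 \mid \ret M \mid \bind M N
     \mid \sample[\mu] \mid \score M.
\end{align*}
The first four types are \emph{basic}.  The \emph{observable} types
$\beta,\gamma$ are built from them by $+$ and $\times$.  The types
$D\tau$ are the \emph{distribution types}.

Functions, pairs and injections are typed as usual, and $\casekw$
takes branches $N_j \colon \sigma_j \to \tau$ for a term of type
$\sigma_1+\sigma_2$.  The operators $\kw{rec}$, $\kw{ret}$ and
$\kw{score}$ take terms of types $\tau\to\tau$, $\tau$ and $\realT$ to
terms of types $\tau$, $D\tau$ and $D\unitT$ respectively.  The term
$\bind M N$ has type $D\tau$ when $x \colon \sigma$,
$M \colon D\sigma$ and $N \colon D\tau$.  The term $\sample[\mu]$ has
type $D\realT$, and $\mu$ may be any Borel measure on $\real$.

There are two kinds of constants.  The \emph{literals} $c$ have basic
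types.  They include $\underline * \colon \unitT$, the integers
$\underline n$, and exactly one $\underline{\mathbf a} \colon \realT$
for each $\mathbf a \in \IR$.  We abbreviate $\underline{[r,r]}$ as
$\underline r$.  A \emph{primitive} $\underline f$ of \emph{arity}
$m \geq 1$ has a type $\sigma_1 \to \cdots \to \sigma_m \to \gamma$,
with each $\sigma_j$ basic and $\gamma$ observable.  Our closed terms
are the ``generalized ISPCF terms'' of \cite{GJT}.

\section{The Denotational Semantics}
\label{sec:denot}

Each type denotes a pointed dcpo:
\begin{gather*}
  \Eval\unitT \eqdef \{*\}_\bot, \quad \Eval\voidT \eqdef \{\bot\}, \quad
  \Eval\intT \eqdef \mathbb Z_\bot, \quad \Eval\realT \eqdef \IR_\bot,\\
  \Eval{\sigma+\tau} \eqdef (\Eval\sigma+\Eval\tau)_\bot, \quad
  \Eval{\sigma\times\tau} \eqdef \Eval\sigma\times\Eval\tau,\\
  \Eval{\sigma\to\tau} \eqdef [\Eval\sigma\to\Eval\tau], \quad
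  \Eval{D\tau} \eqdef \Val_m\Eval\tau.
\end{gather*}
In an environment $\rho$, variables, abstractions, applications, pairs
and projections have their standard meanings, and an underlined
constant denotes what is underlined.  We let
$\Eval{\iota_j M}\rho \eqdef (j,\Eval M\rho)$.  The value
$\Eval{\casekw M\,N_1\,N_2}\rho$ is $\Eval{N_j}\rho\,(a)$ if
$\Eval M\rho = (j,a)$, and $\bot$ if $\Eval M\rho = \bot$.  The other
clauses are:
\begin{gather*}
  \Eval{\rec M}\rho \eqdef \sup_n\, (\Eval M\rho)^n(\bot), \qquad
  \Eval{\ret M}\rho \eqdef \delta_{\Eval M\rho},\\
  \Eval{\bind M N}\rho \eqdef (\Eval{\lambda x.N}\rho)^\dagger(\Eval M\rho),\\
  \Eval{\sample[\mu]}\rho \eqdef i[\mu], \qquad
  \Eval{\score M}\rho \eqdef |\Eval M\rho|\,\delta_*,
\end{gather*}
where $|[a,b]| \eqdef \max(0,a,-b)$ and $|\bot| \eqdef 0$.  This is
well defined by Proposition~\ref{prop:min}.  All the operations
involved are continuous, so $\Eval M\rho$ is continuous in $\rho$.  We
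omit $\rho$ when $M$ is closed.

An element of an observable type is \emph{observable} if it is built
by pairing and injections from non-$\bot$ elements of basic types.
The observable elements of $\Eval\gamma$ form an open set, which does
not contain $\bot$ and is a coproduct of finite powers of $\IR$.  An
open set is \emph{observable} if all its elements are.

Throughout, we assume as in \cite{GJT} that the constants are
\emph{strictly observable}.  This means that literals denote
observable elements and that, for each primitive $\underline f$ of
arity $m$, the element $f(a_1)\cdots(a_m)$ is observable or $\bot$,
and is $\bot$ whenever some $a_j$ is.

A \emph{datum} is a term built from literals by pairing and
injections.  Each observable element $b$ is denoted by the evident
datum $\underline b$.

We call $k \colon \Val_m X \to \creal$ an \emph{integral} if there is
an $h \in \Lform X$ such that $k(\nu) = \int h\,d\nu$ for all $\nu$.
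Necessarily $h(x) = k(\delta_x)$.  Section~\ref{sec:prelim} gives the
following, where item~2 is (\ref{eq:dagger}).

\begin{fact}
  \label{fact:int}
  Integrals are strict and continuous.  Moreover:
  \begin{enumerate}
  \item $\nu \mapsto \nu(U)$ is an integral for every open set $U$;
  \item if $k$ is an integral and $g$ is continuous, then
    $k \circ g^\dagger$ is an integral;
  \item if $k$ is an integral, then $k(t\delta_x) = t\,k(\delta_x)$
    and, when $X = \IR_\bot$,
    $k(i[\mu]) = \int k(\delta_{i(r)})\,d\mu(r)$.
  \end{enumerate}
\end{fact}

\section{Operational Semantics}
\label{sec:opsem}

We restate the semantics of \cite[Section~10]{GJT}.  \emph{Values}
$V$, \emph{frames} $F$ and \emph{constructor contexts} $G$ are closed
and well typed.  They are given by the following grammar, where $m$ is
the arity of $\underline f$ and $0 \leq l < m$:
\begin{align*}
  V ::={}& c \mid \lambda x.M \mid \underline f\,c_1\cdots c_l \mid \ret V
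      \mid \iota_j V \mid \langle V,V\rangle\\
  F ::={}& \hole\,N \mid \pi_j\hole \mid \casekw\hole\,N_1\,N_2
      \mid \bind{\hole}N \mid \score\hole \mid \underline f\,c_1\cdots c_l\,\hole\\
  G ::={}& \hole \mid \ret G \mid \iota_j G \mid \langle G,N\rangle
      \mid \langle V,G\rangle.
\end{align*}
A \emph{weak context} $E^0$ is a composite of zero or more frames.  An
\emph{evaluation context} $E$ is a context of the form $G[E^0]$.  We
write $E \colon \sigma \vdash \tau$ if $E$ takes terms of type
$\sigma$ to terms of type $\tau$.  The \emph{contractions} are:
\begin{gather*}
  (\lambda x.M)N \contr M[x:=N], \qquad \rec M \contr M(\rec M),\\
  \pi_j\langle M_1,M_2\rangle \contr M_j, \qquad
  \casekw(\iota_j M)\,N_1\,N_2 \contr N_j M,\\
  \bind{\ret M}N \contr N[x:=M],\\
  \underline f\,c_1\cdots c_m \contr \underline b
  \quad\text{if $b = \Eval{\underline f\,c_1\cdots c_m}$ is observable}.
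\end{gather*}
They preserve types and denotations.

The \emph{shape} of a closed term is what remains when its real
literals are erased.  The terms of one shape form a copy of some
$\IR^n$, whose coordinates we call their \emph{parameters}.  The dcpo
$\Gamma$ of closed terms is the coproduct of these copies.

\begin{definition}[One step]
  \label{defn:next}
  The map $\Next \colon \Gamma \to \Val\Gamma$ is given by:
  \begin{itemize}
  \item $\Next(E[L]) \eqdef \delta_{E[R]}$ if $L \contr R$, where $E$
    must be weak if $L$ is a $\kw{do}$ term;
  \item $\Next(E^0[\score\underline{\mathbf a}]) \eqdef
    |\mathbf a|\,\delta_{E^0[\ret\underline *]}$;
  \item $\Next(E^0[\sample[\mu]])$ is the image of $\mu$ under
    $r \mapsto E^0[\ret\underline r]$;
  \end{itemize}
  and $\Next(M) \eqdef 0$ otherwise.  A term is \emph{normal} if none
  of the three clauses applies to it and it is not of the form
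  $E[\underline f\,c_1\cdots c_m]$.
\end{definition}

This is unambiguous.  No clause applies to a value, and no weak
context reaches under a constructor, so at each node of a term there
is at most one place in which to look for the next step.  The next
lemma ensures that $\Next$ can be iterated.

\begin{lemma}
  \label{lemma:T}
  For $w \in \Lform\Gamma$, the map
  $Tw \colon M \mapsto \int w\,d\Next(M)$ is in $\Lform\Gamma$.
\end{lemma}
\begin{proof}
  Fix the shape of $M$.  This fixes the position and the kind of the
  next step, if any.  Except for a call to a primitive, the successor
  $E[R]$, $E^0[\ret\underline *]$ or $E^0[\ret\underline r]$ has a
  fixed shape, and each of its parameters is a fixed parameter of $M$,
  or is $i(r)$.  So it is continuous in $(M,r)$.  For a primitive, $b$
  is continuous in $M$.  The successor $E[\underline b]$ is then
  defined and continuous on the open set where $b$ is observable, and
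  $Tw$ is zero elsewhere.  The claim follows, since
  $\mathbf a \mapsto |\mathbf a|$, multiplication, and integration
  against $\mu$ are Scott-continuous.
\end{proof}

For an open set $O$ of normal terms, let
\begin{equation}
  \label{eq:iter}
  w_0 \eqdef \chi_O, \qquad w_{n+1} \eqdef \chi_O + Tw_n, \qquad
  \Next^*(M)(O) \eqdef \sup_n w_n(M).
\end{equation}
Here $w_n(M)$ is the weight of reaching $O$ from $M$ within $n$ steps,
written $\Next^{\leq n}(M)(O)$ in \cite{GJT}.  Since $T$ is strict and
Scott-continuous, $\Next^*(\_)(O)$ is the least $w \in \Lform\Gamma$
such that $\chi_O + Tw \leq w$, and it satisfies this with equality.

For $U$ open in $\Eval\tau$, let $\rover U$ be the set of terms
$\ret N$ with $N \colon \tau$ normal and $\Eval N \in U$.  It consists
of normal terms.  It is open, because normality depends only on the
shape, and denotations are continuous in the parameters.

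\subsection{Soundness}

The only frames that accept a term of distribution type are the
$\kw{do}$ frames, and they return a term of distribution type.  Hence:

\begin{fact}
  \label{fact:do}
  A weak context whose hole has distribution type is a composite of
  $\kw{do}$ frames, and its result has distribution type.
\end{fact}

\begin{proposition}[Soundness]
  \label{prop:sound}
  If $\tau$ is any type, $M \colon D\tau$ is closed, and $U$ is open
  in $\Eval\tau$, then $\Next^*(M)(\rover U) \leq \Eval M(U)$.
\end{proposition}
\begin{proof}
  Define $w \in \Lform\Gamma$ by $w(M) \eqdef \Eval M(U)$ at type
  $D\tau$, and as $0$ at other types.  It suffices to show
  $\chi_{\rover U} + Tw \leq w$.  Steps preserve types, so only terms
  of type $D\tau$ matter.  On $\rover U$ we have $Tw = 0$ and $w = 1$.
  It remains to see that $Tw = w$ in the three clauses of
  Definition~\ref{defn:next}.  In the first, contraction preserves
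  denotations.  In the other two, Fact~\ref{fact:do} and
  Fact~\ref{fact:int}, items~1 and~2, give an integral $k$ such that
  $w(E^0[N]) = k(\Eval N)$ for all $N$.  The two required equalities
  are then those of Fact~\ref{fact:int}, item~3.
\end{proof}

\subsection{Adequacy}
\label{sec:adequacy}

Fix an observable type $\beta$ and an observable open subset $U$ of
$\Eval\beta$.  For closed $M \colon D\beta$, let
$W(M) \eqdef \Next^*(M)(\rover U)$.

A non-empty constructor context with result type $D\beta$ has a hole
of observable type.  By Fact~\ref{fact:do}, every evaluation context
of type $D\sigma \vdash D\beta$ is therefore weak.  So the equation
$W = \chi_{\rover U} + TW$ gives, for \emph{all} evaluation contexts
$E$ with result type $D\beta$:
\begin{align}
  W(E[L]) &= W(E[R]) \qquad\text{if } L \contr R, \label{W:contr}\\
  W(E[\score\underline{\mathbf a}]) &= |\mathbf a|\,W(E[\ret\underline *]),
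     \label{W:score}\\
  W(E[\sample[\mu]]) &= \int W(E[\ret\underline r])\,d\mu(r).
     \label{W:sample}
\end{align}
Since data are normal, it also gives
\begin{equation}
  \label{W:ret}
  W(\ret V) = \chi_U(\Eval V) \qquad\text{for every datum } V \colon \beta.
\end{equation}
From here on, these four equations are all that we use about
execution.

\begin{definition}[Tests, logical relation]
  \label{defn:rel}
  By induction on $\tau$, we define two relations $\can$ and $\rel$
  between closed terms of type $\tau$ and elements of $\Eval\tau$.
  The relation $\can$ consists of the following pairs:
  \begin{itemize}
  \item at basic types, $c \can \Eval c$ for each literal $c$;
  \item $\langle M_1,M_2\rangle \can (a_1,a_2)$ if $M_1 \rel a_1$ and
    $M_2 \rel a_2$;
  \item $\iota_j M \can (j,a)$ and $\ret M \can \delta_a$ if
    $M \rel a$;
  \item at function types, $M \can g$ if $MN \rel g(a)$ whenever
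    $N \rel a$.
  \end{itemize}
  A \emph{test} of type $\tau$ is a pair $(E,k)$ of an evaluation
  context $E \colon \tau \vdash D\beta$ and a strict map
  $k \in \Lform\Eval\tau$, which must be an integral if $\tau$ is a
  distribution type, such that
  \[
    k(a) \leq W(E[C]) \qquad\text{whenever } C \can a.
  \]
  Finally, $M \rel a$ if and only if $k(a) \leq W(E[M])$ for every
  test $(E,k)$ of type $\tau$.
\end{definition}

The induction is well founded, since $\can$ at type $\tau$ only
mentions $\rel$ at the immediate components of $\tau$.

\begin{lemma}
  \label{lemma:closure}
  The following hold at all types.
  \begin{enumerate}
  \item If $M \can a$, then $M \rel a$.
  \item The set $\{a \mid M \rel a\}$ contains $\bot$ and is closed
    under directed suprema.
  \item If $L \contr R$ and $R \rel a$, then $L \rel a$.
  \item Let $F \colon \sigma \vdash \tau$ be a frame.  Let
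    $\varphi \colon \Eval\sigma \to \Eval\tau$ be strict and
    continuous, and of the form $g^\dagger$ if $F$ is a $\kw{do}$
    frame.  If $F[C] \rel \varphi(a)$ whenever $C \can a$, then
    $F[M] \rel \varphi(a)$ whenever $M \rel a$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Item~1 is the definition of tests.  Item~2 holds because each $k$ is
  strict and continuous.  Item~3 follows from (\ref{W:contr}).

  For item~4, let $(E,k)$ be a test of type $\tau$.  Then $E[F]$ is an
  evaluation context, and $k \circ \varphi$ is strict and continuous.
  If $\sigma$ is a distribution type, then $F$ is a $\kw{do}$ frame,
  so $k$ is an integral, and so is
  $k \circ \varphi = k \circ g^\dagger$.  The hypothesis now shows
  that $(E[F], k \circ \varphi)$ is a test of type $\sigma$.  Hence
  $M \rel a$ implies $k(\varphi(a)) \leq W(E[F[M]])$.
\end{proof}

Item~4, for the frame $\hole\,N$ and the map $g \mapsto g(a)$, yields:
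\begin{equation}
  \label{eq:app}
  \text{if } M \rel g \text{ and } N \rel a, \text{ then } MN \rel g(a).
\end{equation}

\begin{proposition}
  \label{prop:basic}
  Let $\theta$ be a substitution of closed terms and $\rho$ an
  environment, with $\theta(x) \rel \rho(x)$ for each free variable
  $x$ of $M$.  Then $M\theta \rel \Eval M\rho$.
\end{proposition}
\begin{proof}
  We use induction on $M$.  Item numbers refer to
  Lemma~\ref{lemma:closure}.  Variables are covered by the assumption,
  and applications by (\ref{eq:app}).  Literals, pairs, injections and
  $\kw{ret}$ are covered by item~1, which also shows that
  $V \rel \Eval V$ for every datum $V$.

  $\bullet$ $M = \lambda x.N$.  If $P \rel a$, then
  $(M\theta)P \contr N\theta[x:=P] \rel \Eval N\rho[x\mapsto a]$.  By
  item~3, $M\theta \can \Eval M\rho$, and item~1 applies.

  $\bullet$ $M = \rec N$.  Let $g \eqdef \Eval N\rho$.  If
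  $M\theta \rel a$, then $M\theta \contr (N\theta)(M\theta) \rel g(a)$
  by (\ref{eq:app}), so $M\theta \rel g(a)$.  By item~2, $M\theta$ is
  related to every $g^n(\bot)$, and to their supremum.

  $\bullet$ $M$ is $\pi_j Q$, $\casekw Q\,N_1\,N_2$ or $\bind Q N$.
  Then $M\theta = F[Q\theta]$ for a frame $F$, and the semantic clause
  for $M$ reads $\Eval M\rho = \varphi(\Eval Q\rho)$ with $\varphi$ as
  in item~4.  So we only need to consider pairs in $\can$.  By item~3,
  the following suffices, where $P \rel a$ and $P_j \rel a_j$:
  \begin{align*}
    \pi_j\langle P_1,P_2\rangle
      &\contr P_j \rel a_j = \varphi(a_1,a_2),\\
    \casekw(\iota_j P)\,(N_1\theta)\,(N_2\theta)
      &\contr (N_j\theta)P \rel \Eval{N_j}\rho\,(a) = \varphi(j,a),\\
    \bind{\ret P}{N\theta}
      &\contr N\theta[x:=P] \rel \Eval N\rho[x\mapsto a] = \varphi(\delta_a).
  \end{align*}
  The last two lines use the induction hypothesis, and the second also
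  uses (\ref{eq:app}).

  $\bullet$ $M = \sample[\mu]$.  We have
  $\ret\underline r \can \delta_{i(r)}$ for every $r$.  For every test
  $(E,k)$, Fact~\ref{fact:int} and (\ref{W:sample}) then give
  \begin{align*}
    k(i[\mu]) = \int k(\delta_{i(r)})\,d\mu(r)
    &\leq \int W(E[\ret\underline r])\,d\mu(r)\\
    &= W(E[\sample[\mu]]).
  \end{align*}

  $\bullet$ $M = \score N$.  By item~4 with
  $\varphi(\mathbf a) \eqdef |\mathbf a|\,\delta_*$, it suffices to
  show $\score\underline{\mathbf a} \rel |\mathbf a|\,\delta_*$.  We
  have $\ret\underline * \can \delta_*$.  For every test $(E,k)$,
  Fact~\ref{fact:int} and (\ref{W:score}) then give
  \[
    k(|\mathbf a|\,\delta_*) = |\mathbf a|\,k(\delta_*)
    \leq |\mathbf a|\,W(E[\ret\underline *])
    = W(E[\score\underline{\mathbf a}]).
  \]

  $\bullet$ $M = \underline f$, of arity $m$.  We show
  $P \rel \Eval P$ for all $P = \underline f\,c_1\cdots c_l$, by
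  downward induction on $l$.  If $l = m$, then either
  $\Eval P = \bot$, or $P$ contracts to a datum with the same
  denotation; use item~2 or item~3.  If $l < m$, then $\Eval P$ is a
  strict map, and $Pc \rel \Eval P(\Eval c)$ for every literal $c$ of
  the right type.  Item~4 for the frame $P\,\hole$ gives
  $P \can \Eval P$, and item~1 applies.
\end{proof}

It remains to exhibit a test that measures $U$.

\begin{lemma}
  \label{lemma:obs}
  Let $\gamma$ be an observable type and
  $G \colon \gamma \vdash D\beta$ a constructor context.  Let
  $k \in \Lform\Eval\gamma$ vanish on all non-observable elements.  If
  $k(\Eval V) \leq W(G[V])$ for every datum $V \colon \gamma$, then
  $(G,k)$ is a test.
\end{lemma}
\begin{proof}
  The map $k$ is strict, because $\bot$ is not observable.  We check
  the inequality on $\can$ by induction on $\gamma$.  At basic types,
  it is the assumption.

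  At a sum type, $(G[\iota_j\hole], k(j,\_))$ is a test by induction.
  So $N \rel a$ implies $k(j,a) \leq W(G[\iota_j N])$.

  At a product type, let $N_1 \rel a_1$ and $N_2 \rel a_2$.  For each
  datum $V$, the pair $(G[\langle V,\hole\rangle], k(\Eval V,\_))$ is
  a test by induction, so
  $k(\Eval V,a_2) \leq W(G[\langle V,N_2\rangle])$.  By induction
  again, this makes $(G[\langle\hole,N_2\rangle], k(\_,a_2))$ a test.
  Hence $k(a_1,a_2) \leq W(G[\langle N_1,N_2\rangle])$.
\end{proof}

\begin{theorem}[Adequacy]
  \label{thm:adeq}
  Assume that the constants are strictly observable.  If $\beta$ is an
  observable type, $M \colon D\beta$ is closed, and $U$ is an
  observable open subset of $\Eval\beta$, then
  \[
    \Eval M(U) = \Next^*(M)(\rover U).
  \]
\end{theorem}
\begin{proof}
  By (\ref{W:ret}) and Lemma~\ref{lemma:obs}, $(\ret\hole,\chi_U)$ is
  a test of type $\beta$.  So $N \rel b$ implies
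  $\delta_b(U) \leq W(\ret N)$.  This says that
  $(\hole,\ \nu \mapsto \nu(U))$ is a test of type $D\beta$.  Since
  $M \rel \Eval M$ by Proposition~\ref{prop:basic}, we get
  $\Eval M(U) \leq W(M)$.  Proposition~\ref{prop:sound} gives the
  other inequality.
\end{proof}

\begin{remark}
  Neither minimality nor commutativity played any part in the
  argument.  It applies unchanged if $D\tau$ is interpreted by
  $\Val\Eval\tau$.  The measures $\mu$ need not be $\sigma$-finite,
  and both sides of the equality may be infinite.
\end{remark}

\section{The Precise Operational Semantics}
\label{sec:precise}

Let $\Gamma^0$ be the subspace of $\Gamma$ formed by the
\emph{precise} terms, whose parameters are all of the form $[r,r]$.
The primitives are \emph{precise} if they send maximal arguments to
results that are maximal or $\bot$.  In that case every successor of a
precise term is precise.  Reading Definition~\ref{defn:next} and
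(\ref{eq:iter}) on $\Gamma^0$ gives the kernels $\Next^0$ and
$\Next^{0,*}$ of \cite[Section~11]{GJT}.

\begin{theorem}
  Assume also that the primitives are precise.  For every precise
  $M \colon D\tau$ and every open $U \subseteq \Eval\tau$, we have
  $\Next^{0,*}(M)(\rover U \cap \Gamma^0) \leq \Eval M(U)$, with
  equality when $\tau$ and $U$ are observable.
\end{theorem}
\begin{proof}
  Take $O \eqdef \rover U$.  The restrictions of the maps $w_n$ to
  $\Gamma^0$ satisfy the recurrence that defines
  $\Next^{0,*}(\_)(O \cap \Gamma^0)$.  The left-hand side is therefore
  $\Next^*(M)(\rover U)$.  Apply Proposition~\ref{prop:sound} and
  Theorem~\ref{thm:adeq}.
\end{proof}

\section{The Sampling-Based Operational Semantics}
\label{sec:sampling}

Assume now that the only measure sampled is the uniform measure
$\lambda_1$ on $[0,1]$.  The machine of \cite[Section~12]{GJT} is
given an infinite string of fair random bits.  It splits the string
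into countably many disjoint infinite substrings, and reads them as
the binary expansions of numbers $r_0, r_1, \ldots$\@  The sequence
$\vec r$ thus has the product distribution $\lambda_1^{\nat}$.

The machine then runs deterministically, starting with weight $1$.  It
performs the steps of Definition~\ref{defn:next}, multiplies the
weight by $|\mathbf a|$ at each $\score\underline{\mathbf a}$, and
answers the successive calls to $\sample[\lambda_1]$ with
$r_0, r_1, \ldots$\footnote{In the arXiv version of \cite{GJT}, the
  sampling rule is printed with index $0$ in place of the current
  counter.  We follow the description in the text that precedes it.}
Let $O$ be an open set of normal terms.  Let $s_n(M,\vec r)$ be the
final weight if the run from $M$ reaches $O$ within $n$ steps, and $0$
otherwise.  Put
$P[M \to O] \eqdef \int \sup_n s_n(M,\vec r)\,d\lambda_1^{\nat}(\vec r)$.

\begin{theorem}
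  For every closed term $M$, $P[M \to O] = \Next^*(M)(O)$.  In
  particular, under the assumptions of Theorem~\ref{thm:adeq},
  \[
    \Eval M(U) = \Next^*(M)(\rover U) = P[M \to \rover U].
  \]
\end{theorem}
\begin{proof}
  We have $s_0(M,\vec r) = \chi_O(M)$.  In the three clauses of
  Definition~\ref{defn:next}, $s_{n+1}(M,\vec r)$ is respectively
  \[
    s_n(E[R],\vec r), \qquad
    |\mathbf a|\,s_n(E^0[\ret\underline *],\vec r), \qquad
    s_n(E^0[\ret\underline{r_0}],(r_1,r_2,\ldots)),
  \]
  and otherwise it is $\chi_O(M)$.  We saw in the proof of
  Lemma~\ref{lemma:T} that successors are defined on open sets and are
  continuous there.  By induction, $s_n$ is in
  $\Lform(\Gamma \times [0,1]^{\nat})$, so it is measurable in
  $\vec r$.  Integrate over $\vec r$, using Tonelli's theorem in the
  third case to separate $r_0$ from the rest.  This shows that the
  maps $M \mapsto \int s_n(M,\vec r)\,d\lambda_1^{\nat}(\vec r)$
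  satisfy the recurrence (\ref{eq:iter}), so they are the maps $w_n$.
  Monotone convergence concludes the proof.
\end{proof}

\section{Related work}
\label{sec:related}

The language, its four semantics and the theorems proved here are due
to Goubault-Larrecq, Jia and Th\'eron \cite{GJT}.  Theirs is the only
earlier proof of Theorem~\ref{thm:adeq} that we know.  Our proof of
soundness and our last two sections condense their arguments; the
departure is in Section~\ref{sec:adequacy}.  Even there, our tests at
distribution types are a scalar form of their related contexts, which
follow \cite{GL15,GL19}, and the computations for $\sample$ and
$\kw{score}$ are essentially theirs.

Adequacy for PCF goes back to Plotkin \cite{Plotkin}; see
\cite{Streicher} for the standard proof by a relation between terms
and denotations.  Closure under double orthogonality comes from Girard
\cite{Girard}.  Pitts and Stark \cite{PS} used it to generate a
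relation on terms from a relation on values.  That such relations are
automatically suited to fixed point induction is a theme of Pitts
\cite{Pitts} and Abadi \cite{Abadi}.  Benton and Hur \cite{BH} use
biorthogonality to relate denotations to machine code.  Lindley and
Stark \cite{LS} and Katsumata \cite{Katsumata} apply it to monadic
types.  Moving a frame into the test, as in Lemma~\ref{lemma:closure},
item~4, is the characteristic step of that line of work.

Adequacy is known for other languages with continuous distributions,
in measurable cones \cite{EPT} and in quasi-Borel predomains
\cite{VKS}.  Jia, Lindenhovius, Mislove and Zamdzhiev \cite{JLMZ}
found commutative monads of valuations on dcpos independently of
\cite{GJT}, and proved adequacy for discrete probabilistic choice.
The last two works include recursive types, which ISPCF lacks and
which we do not treat.  Generic adequacy theorems for algebraic
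effects are due to Plotkin and Power \cite{PP} and, beyond finitary
operations, to Kavvos \cite{Kavvos}.  A proof along that route would
consist of the generic proof, a translation of ISPCF, and a comparison
of the resulting operational semantics with $\Next^*$.

Chen, Kou and Lyu \cite{CKL} have recently announced a solution to the
Jung--Tix problem, which concerns interpreting higher-order
probabilistic types as continuous dcpos.  Our argument does not depend
on this, as it asks nothing of the higher types beyond being pointed
dcpos.

\section{Conclusion}
\label{sec:conc}

The hard half of adequacy for ISPCF follows from the four equations
(\ref{W:contr})--(\ref{W:ret}) on the weight of terminating
executions.  When the logical relation is defined at every type by
inequalities against that weight, no further analysis of reduction is
needed.

\end{document}
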